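\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Fol}{\operatorname{Fol}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fo}{\mathrm{f}}
\newcommand{\pd}{\mathrm{pd}}
\allowdisplaybreaks

\title{Follow automata and partial derivative automata\\ of random regular expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The follow automaton and the partial derivative automaton are the two standard quotients of the position automaton of a regular expression. Ilie and Yu asked in 2003 how their sizes compare. For a uniformly random expression of size $n$ over $k$ letters, we prove that the numbers of states and transitions of both automata have mean $\mu n+O(1)$ and are asymptotically normal, with variance of order $n$. We determine the constants $\mu$ for the numbers of states. It follows that, for every $k$, the follow automaton has linearly fewer states with high probability. For the number of transitions, we obtain the same conclusion when $k$ is large.
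\end{abstract}

\section{Introduction}

This paper deals with the size of the nondeterministic automata that are built from a regular expression. Fix an alphabet of $k\ge1$ letters. An \emph{expression} is the symbol $\eps$, a letter, or one of $\alpha+\beta$, $\alpha\cdot\beta$, $\alpha^*$ for expressions $\alpha,\beta$. We identify an expression $E$ with its syntax tree, and its size $|E|$ is the number of nodes. The leaves that carry letters form the set $\Pos(E)$ of \emph{positions}.

Add a start symbol $0$ and an end symbol $\#$. For $x\in\Pos(E)\cup\{0\}$, the nonempty set $\Fol_E(x)\subseteq\Pos(E)\cup\{\#\}$ of successors of $x$ is defined recursively. We have $\Fol_\eps(0)=\{\#\}$, and for a single position $x$ we have $\Fol(0)=\{x\}$ and $\Fol(x)=\{\#\}$. In $\alpha+\beta$, the set $\Fol(0)$ is $\Fol_\alpha(0)\cup\Fol_\beta(0)$, and all other sets are inherited. In $\alpha\cdot\beta$, the positions of $\beta$ keep their sets, while $\#$ is replaced by the elements of $\Fol_\beta(0)$ in every $\Fol_\alpha(x)$, including $x=0$. In $\alpha^*$, the set $\Fol(0)$ is $\Fol_\alpha(0)\cup\{\#\}$, and its elements replace $\#$ in the sets of the positions.

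We write $\first(E)=\Fol_E(0)\setminus\{\#\}$, and $\last(E)$ for the set of positions $x$ with $\#\in\Fol_E(x)$. We call $E$ \emph{nullable} if $\#\in\Fol_E(0)$. Three classical automata accept the language of $E$:
\begin{itemize}
\item The \emph{position automaton} \cite{glushkov} has the states $\Pos(E)\cup\{0\}$. For every position $y\in\Fol_E(x)$, there is a transition from $x$ to $y$, labelled by the letter of $y$. A state $x$ is final if $\#\in\Fol_E(x)$.
\item The \emph{follow automaton} of Ilie and Yu \cite{ilieyu} is the quotient in which $x$ and $y$ are identified whenever $\Fol_E(x)=\Fol_E(y)$.
\item The \emph{partial derivative automaton} of Antimirov \cite{antimirov} is, by a theorem of Champarnaud and Ziadi \cite{cz}, the quotient in which states with the same \emph{continuation} are identified. Put $\eps\odot\gamma=\gamma\odot\eps=\gamma$, and $\gamma\odot\delta=\gamma\cdot\delta$ in all other cases. On the way from a position $x$ up to the root, record the right operand of each concatenation that is reached from the left, and each starred subexpression whose root is reached. The recorded expressions $\gamma_1,\dots,\gamma_r$ other than $\eps$ are the \emph{factors} of $x$, and its continuation is
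\[
c_E(x)=(\cdots((\eps\odot\gamma_1)\odot\gamma_2)\cdots)\odot\gamma_r .
\]
Moreover, $c_E(0)=E$. Continuations are compared as trees.
\end{itemize}
In a quotient, transitions with the same source, label and target are counted once.

Either quotient can be much smaller than the other for suitable expressions. Ilie and Yu \cite{ilieyu} left a rigorous comparison as an open problem, and expected an average-case analysis to be difficult. Champarnaud, Ouardi and Ziadi \cite{coz} showed that the partial derivative automaton is never the larger one if the expression has first been normalised.

For uniformly random expressions, Nicaud \cite{nicaud} proved that the position automaton has linearly many transitions on average. Broda, Machiavelo, Moreira and Reis \cite{bmmr11,bmmr12} counted certain types of identifications. They obtained upper bounds for the average numbers of states and transitions of the partial derivative automaton, which approach one half of the values for the position automaton as $k\to\infty$. They also analysed constructions with $\eps$-transitions \cite{bmmr14} and gave upper bounds for expressions with shuffle \cite{bmmr15}. To our knowledge, the asymptotic average size of neither quotient has been determined for any $k$.

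In the following, we find the asymptotic mean and the limit distribution for both automata. This solves the comparison problem for the number of states over every alphabet. For the number of transitions, we only decide the comparison for large alphabets.

We treat the four parameters as additive tree functionals and approximate their toll functions by truncated ones, a technique used in \cite{hj,janson,rw}. The closest general results are those of Janson \cite{janson} on local toll functions and of Ralaivaosaona, \v{S}ileikis and Wagner \cite{rsw} on almost local ones. When the degrees are bounded, both require a bounded toll function. Ours are unbounded, so we prove a suitable variant.

\section{The main results}

Throughout, $E_n$ is a uniformly random expression of size $n$. We write $X_\fo,X_\pd$ for the numbers of states and $Y_\fo,Y_\pd$ for the numbers of transitions of the two quotients.

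\begin{theo}\label{thm:clt}
Fix $k\ge1$, and let $F$ be one of $X_\fo,X_\pd,Y_\fo,Y_\pd$. There are constants $\mu=\mu(F)$ and $\sigma=\sigma(F)>0$ such that
\[
\E F(E_n)=\mu n+O(1),\qquad \Var F(E_n)=\sigma^2n+o(n),
\]
and $(F(E_n)-\mu n)/(\sigma\sqrt n)$ tends in distribution to a standard normal variable.
\end{theo}

To describe the constants, set
\[
s=\frac1{1+\sqrt{8k+8}},\qquad b=\frac{1-s}4,\qquad \ell=\frac{2b}{k+1},\qquad w(E)=\ell s^{|E|-1},
\]
\[
\nu=\frac{\ell+s}{1-2b},\qquad z=1-\sqrt{\frac k{k+1}},\qquad \lambda=\frac{s}{1-2b-2b\nu}=\frac{2s(1+s)}{1-5s^2}.
\]

\begin{theo}\label{thm:const}
(a) Define $A,Q,B,R,C$, in this order, as the largest solutions of
\begin{equation}\label{eq:system}
\begin{aligned}
A&=k\ell+b(3+z)A-bA^2,\\
Q&=k\ell+b(1-\nu)A+b(2-\nu+z)Q-bQ^2,\\
B&=k\ell+(s+2b)B-bB^2+b(1-\nu)A+b(\nu+z)Q+b(B-Q)(2\nu-B+Q),\\
R&=sB+b(\nu+3z)R,\\
C&=sB+2bzR+b(1+z)C.
\end{aligned}
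\end{equation}
Then
\[
\mu(X_\fo)=k\ell-b(A^2+AC)-b\lambda\big(B^2-A^2+(B-Q)^2-(A-Q)R\big).
\]
(b) Let $e>0$ satisfy $e^2+(1+4s)e=2k/(k+1)$, and let $p(\gamma)\ge0$ be given for expressions $\gamma\ne\eps$ by the recursion \eqref{eq:p} below. The series
\[
V=\sum_{\gamma\ne\eps}p(\gamma)^2,\qquad \tau=\sum_{\gamma\ne\eps,\ \gamma\notin\pi(\gamma)}w(\gamma)p(\gamma)
\]
converge, where $\pi(E)=\{c_E(x):x\in\Pos(E)\}$. With $\iota=s(e+b\tau)/(1-b+b\ell)$, we have
\[
\mu(X_\pd)=k\ell-b\big(e^2+e\iota+(1+s)V\big).
\]
\end{theo}

\begin{theo}\label{thm:compare}
For every $k\ge1$ we have $\mu(X_\fo)<\mu(X_\pd)$, and
\[
\mu(X_\pd)-\mu(X_\fo)=\frac5{48k}+O(k^{-3/2})\qquad(k\to\infty).
\]
For all sufficiently large $k$, we also have $\mu(Y_\fo)<\mu(Y_\pd)$.
\end{theo}

By Chebyshev's inequality, the follow automaton therefore has linearly fewer states with probability $1-O(1/n)$.

\begin{rem}
For $k=2$, the formulas give about $0.146n$ states for the follow automaton and $0.187n$ for the partial derivative automaton. The position automaton has about $0.277n$ states.
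\end{rem}

\begin{rem}
As in \cite{nicaud,bmmr11,bmmr12}, the constructions are applied to the expression as it is given. This matters, since uniformly random expressions are highly redundant \cite{knr}. By \cite{coz}, the inequality in Theorem~\ref{thm:compare} cannot persist after normalisation.
\end{rem}

Every parameter $F$ can be written as $F(E)=\sum_vf(E_v)$, where $E_v$ is the subexpression at the node $v$. The \emph{toll} $f(E)$ is $F(E)$ minus the values of $F$ at the operands of the root. Let $E^{(M)}$ consist of the nodes of depth less than $M$, with their labels.

Let $\T$ be the Galton--Watson expression in which a node is a star with probability $s$, a union or a concatenation with probability $b$ each, and each of the $k+1$ possible leaves with probability $\ell$. We assume that there are integer-valued functions $f_1,f_2,\dots$ and a constant $\kappa$ such that
\begin{itemize}
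\item[(L1)] $f_M(E)$ only depends on $E^{(M)}$, and $|f_M(E)|\le\kappa|E^{(M)}|^\kappa$,
\item[(L2)] $\Prob(f(\T)\ne f_M(\T))=O(M^{-r})$ for every fixed $r$.
\end{itemize}
We write $F_M$ for the parameter with toll $f_M$.

\begin{theo}\label{thm:general}
Under (L1) and (L2), $\mu=\E f(\T)$ exists, and there is a constant $\sigma\ge0$ with
\[
\E F(E_n)=\mu n+O(1),\quad \Var F(E_n)=\sigma^2n+o(n),\quad \frac{F(E_n)-\mu n}{\sqrt n}\xrightarrow{d}N(0,\sigma^2).
\]
The limits $\sigma_M^2=\lim_n\Var F_M(E_n)/n$ exist, and $\sigma-\sigma_M=O(M^{-r})$ for every fixed $r$.
\end{theo}

\section{Preliminaries}

We will use the relations
\[
s+4b=1,\qquad b\ell=s^2,\qquad s,\ell\le\tfrac15\le b\le\tfrac14,\qquad k\ell\ge\tfrac15 .
\]
The first shows that $\T$ is critical. The second gives $\Prob(\T=E)=w(E)$, so $E_n$ is distributed as $\T$ conditioned on size $n$.

Let $S_n$ be the random walk with steps $-1,0,1$, taken with probabilities $2b,s,2b$. By the cycle lemma, $\Prob(|\T|=n)=\Prob(S_n=-1)/n$, which is of order $n^{-3/2}$. The walk is symmetric and aperiodic, so Fourier inversion gives
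\[
\Prob(S_n=j)=(8\pi bn)^{-1/2}+O\big((1+j^2)n^{-3/2}\big).
\]
Consequently,
\begin{equation}\label{eq:llt}
\frac{\Prob(S_{n-u}=j)}{\Prob(S_n=-1)}=1+O(u^2/n)\qquad(u\ge1,\ |j|\le u+1),
\end{equation}
where the numerator is $0$ for $u>n$. For $u>n/2$, this holds simply because the left side is $O(\sqrt n)$.

The generation sizes $Z_j$ of $\T$ satisfy $\E Z_{j+1}^r\le\E Z_j^r+O_r(\E Z_j^{r-1})$ for integers $r\ge2$, and $\E Z_j=1$. By induction, $\E Z_j^r=O_r((j+1)^{r-1})$. Thus $N_M=|\T^{(M)}|$ satisfies
\begin{equation}\label{eq:moments}
\E N_M^r=O_r(M^{2r}),\qquad\text{uniformly in }k.
\end{equation}

A \emph{random step} places an expression under a new root. With probability $s$, this root is a star. With probability $b$ each, the expression becomes the left or right operand of a union or a concatenation, and its sibling is an independent copy of $\T$. Consider any condition on a node, its subexpression, its path to the root and the siblings along this path. Multiplying the weights gives the usual many-to-one formula: the expected number of nodes of depth $j$ in $\T$ that satisfy the condition equals the probability of the condition for a copy of $\T$ with $j$ independent random steps above it.

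The \emph{density} of a parameter $H$ of polynomial growth is
\[
d(H)=\lim_{t\uparrow1}\frac{\sum_Ew(E)H(E)t^{|E|}}{\sum_Ew(E)|E|t^{|E|}},
\]
whenever the limit exists. It is linear and monotone in $H$.

\begin{lemma}\label{lem:density}
(a) If $\E H(E_n)=\mu n+o(n)$, then $d(H)=\mu$. If $\E|H(\T)|<\infty$, then $d(H)=0$.

(b) If $H$ has a toll $h\ge0$, then $d(H)=\E h(\T)$.

(c) Let $H(E)=\sum_v\phi(v,E)$, where $\phi\ge0$ does not decrease when $E$ is embedded in a larger expression. Then $d(H)$ is the expected limit of $\phi$ at the root of a copy of $\T$ as more and more random steps are added above it.
\end{lemma}

\begin{proof}
The denominator tends to infinity, which gives (a). For (b), cut the expression at a marked node. The numerator and denominator become $\E\big(h(\T)t^{|\T|}\big)$ and $\E t^{|\T|}$, each multiplied by the weighted generating function of expressions with one hole. Now let $t\uparrow1$. In (c), the toll adds up the increments of $\phi$ caused by the root. Apply (b) and the many-to-one formula, and sum over the depth of $v$.
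\end{proof}

\section{Mean and variance}

In this section and the next, implied constants may depend on $k$.

\begin{lemma}\label{lem:var}
Let $G$ have a toll $g$ that only depends on $E^{(M)}$. Uniformly in $n$, $M$ and $g$,
\[
\E G(E_n)=n\,\E g(\T)+O\big(\E(|g(\T)|N_M^2)\big),\qquad
\Var G(E_n)=O\big(nM\,\E(g(\T)^2N_M^4)\big).
\]
\end{lemma}

\begin{proof}
Regard a possible value $P$ of $E^{(M)}$ as a pattern with $m\ge1$ labelled nodes and $h\le m+1$ holes at depth $M$. Put $w(P)=\Prob(\T^{(M)}=P)$. Contracting an occurrence of $P$ to a special node with $h$ children and applying the cycle lemma, we find that the expected number of occurrences in $E_n$ is
\[
nw(P)\frac{\Prob(S_{n-m}=-h)}{\Prob(S_n=-1)}=w(P)\big(n+O(m^2)\big),
\]
by \eqref{eq:llt}. Summing over $P$ gives the mean.

In the same way, for two patterns $P,P'$ and $u=m+m'$, the expected number of ordered pairs of occurrences with no common labelled node is
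\[
n(n-u+1)w(P)w(P')\frac{\Prob(S_{n-u}=1-h-h')}{\Prob(S_n=-1)}=w(P)w(P')\big(n^2+O(nu^2)\big).
\]
The contribution of these pairs to $\E G(E_n)^2$ therefore differs from $(\E G(E_n))^2$ by
\[
O\big(n(\E(|g(\T)|N_M^2))^2\big)=O\big(n\,\E(g(\T)^2N_M^4)\big).
\]

If the occurrences at two nodes overlap, then one of these nodes lies in the pattern at the other. Each node lies in at most $M$ such patterns. By $2|gg'|\le g^2+g'^2$, overlapping pairs contribute at most
\[
\sum_vg(E_v)^2\big(|E_v^{(M)}|+M\big)
\]
to $G(E)^2$. By the first part, this sum has mean $O(nM\,\E(g(\T)^2N_M^3))$.
\end{proof}

\section{The central limit theorem}

We use the following theorem on systems of equations; see \cite[Section 2.2.5]{drmota} and \cite[Chapters VII and IX]{fs}. Let $y_i=t\,\Phi_i(t,u,y_1,\dots,y_q)$, $1\le i\le q$, be a polynomial system with nonnegative coefficients. Suppose that it is nonlinear in the $y_i$, that its dependency graph is strongly connected, and that $[t^n]y_i(t,1)>0$ for all large $n$. Then the parameter marked by $u$ in $[t^n]\sum_iy_i$ has mean $\mu n+O(1)$ and variance $\sigma^2n+O(1)$, and it is asymptotically normal if $\sigma>0$.

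\begin{proof}[Proof of Theorem~\ref{thm:general}]
First consider $F_M$. Its toll is bounded, and we may make it nonnegative by adding a constant. For each pattern $P$ of depth $M$ with at least one hole, let $y_P$ count the expressions with $E^{(M)}=P$ by size and by $F_M$. Only finitely many expressions are left out.

Decomposing at the root gives a nonlinear polynomial system for the $y_P$. Any expression can be put into a hole, so the system is strongly connected and all large sizes occur. Hence $\sigma_M$ exists, and $(F_M(E_n)-\E F_M(E_n))/\sqrt n$ tends to $N(0,\sigma_M^2)$.

Now put $f_0=0$ and $g_M=f_M-f_{M-1}$. Every expression has positive probability, so (L2) implies that $f_M(E)=f(E)$ for fixed $E$ and large $M$. Thus $f=\sum_Mg_M$. By (L1), (L2), \eqref{eq:moments} and the Cauchy--Schwarz inequality,
\[
\E(g_M(\T)^2N_M^4)=O(M^{-r})\qquad\text{for every }r.
\]
Summing the first estimate of Lemma~\ref{lem:var} over $M$ gives the statement on the mean. The second estimate and Minkowski's inequality give
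\[
\sup_n n^{-1/2}\big(\Var(F(E_n)-F_M(E_n))\big)^{1/2}=O(M^{-r})\qquad\text{for every }r.
\]
It follows that $(\Var F(E_n)/n)^{1/2}$ tends to a limit $\sigma=\sigma_M+O(M^{-r})$. The limit law follows from the standard approximation theorem \cite[Theorem 3.2]{billingsley}.
\end{proof}

To apply this to the automata, we need to separate a subexpression from its surroundings. Fix a letter $a$ and an integer $L\ge6$. A \emph{key} is an expression of size $L$ whose root is a union. A \emph{capsule} is a subexpression
\[
\langle\beta\rangle=a+(((a\cdot\beta)\cdot a)\cdot K),
\]
where $K$ is a key. We call $\beta$ its \emph{content}, and the remaining nodes form its \emph{frame}. A frame contains no root of another capsule. Hence two capsules are disjoint, or one lies in the content of the other. Also, changing a content neither creates nor destroys capsules rooted outside it.

Call $E$ \emph{generic} if no two nodes carry the same subexpression of size $L$. \emph{Emptying} a capsule means replacing its content by $\eps$. This keeps an expression generic, since all new or altered subexpressions have size at most $5$ or greater than $L$.

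\begin{lemma}\label{lem:capsule}
Let $F$ be one of $X_\fo,X_\pd,Y_\fo,Y_\pd$. If $E$ is generic and $E'$ is obtained by emptying a capsule with content $\beta$, then
\[
F(E)-F(E')=\widehat F(\beta)-1 .
\]
Here $\widehat F=F$ for the numbers of states. For the numbers of transitions, $\widehat F$ is $F$ plus the number of final states of the same automaton.
\end{lemma}

\begin{proof}
Let $x_1$ and $x_2$ be the occurrences of $a$ immediately to the left and to the right of $\beta$. Call $x_1$ and the positions of $\beta$ \emph{inner}. All other positions, and also $0$, are \emph{outer}.

In $(a\cdot\beta)\cdot a$, we have $\Fol(0)=\{x_1\}$ and $\Fol(x_2)=\{\#\}$ whatever $\beta$ is, and no inner position is final. So the sets $\Fol_E(x)$ for inner $x$ are those of $\beta$, with $x_1$ in the role of $0$ and $x_2$ in the role of $\#$. For outer $x$, we have $\Fol_E(x)=\Fol_{E'}(x)$, and this set avoids $\Pos(\beta)\cup\{x_2\}$. We claim that, in both quotients,
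\begin{itemize}
\item[(i)] inner states are identified in $E$ exactly if they are identified in $\beta$,
\item[(ii)] no inner state is identified with an outer state,
\item[(iii)] outer states are identified in $E$ exactly if they are identified in $E'$.
\end{itemize}
For the follow automaton, this has just been shown. For continuations, (i) holds because $\gamma\mapsto\gamma\odot\delta$ is injective for every $\delta$.

For (ii), write an expression uniquely as $(\cdots(\delta_1\cdot\delta_2)\cdots)\cdot\delta_j$, where $\delta_1$ is not a concatenation, and call $\delta_2,\dots,\delta_j$ its \emph{right terms}. If $x$ is inner, then $K$ is a right term of $c_E(x)$.

Let $x$ be outer, with factors $\gamma_1,\dots,\gamma_r$; for $x=0$, take $E$ as the only factor. The right terms of $c_E(x)$ are $\gamma_2,\dots,\gamma_r$ and the right terms of $\gamma_1$. Each is the subexpression at some node of $E$. Since $E$ is generic, it can equal $K$ only if this node is the root of our key. The key is a factor of no outer state except $x_2$, and there it is $\gamma_1$. Nor is it a right term of a first factor, since its parent is a concatenation whose own parent is a union. This proves (ii).

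For (iii), note that each factor of an outer state contains the whole capsule or is disjoint from its content. A subexpression of a continuation whose root is a union lies within one factor. Since $E$ and $E'$ are generic, $c_{E'}(x)$ therefore arises from $c_E(x)$ by replacing all copies of $\langle\beta\rangle$ by $\langle\eps\rangle$, and the opposite replacement recovers $c_E(x)$. This proves (iii).

The claims also apply to $E'$. Thus the numbers of outer classes, and of transitions leaving them, are the same for $E$ and $E'$. The inner classes and the transitions between them form the automaton of $\beta$. Each of its final states has one further transition, to the class of $x_2$. Since $\widehat F(\eps)=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $f$ be the toll of $F$, so that $f(E)=O(|E|^2)$. Set $f_M=0$ for $M<36$, and otherwise take $L=\lfloor\sqrt M\rfloor$. Let $E^\circ$ be obtained by emptying the maximal ones among the capsules that are proper subexpressions of $E$. Define
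\[
f_M(E)=\begin{cases}f(E^\circ)&\text{if all nodes of $E^\circ$ have depth less than $M$,}\\0&\text{otherwise.}\end{cases}
\]
This does not depend on the contents of proper capsules. In the first case, any expression with the same first $M$ levels differs from $E$ only in such contents. Hence (L1) holds.

If $E$ is generic, then $f(E)=f(E^\circ)$. Indeed, by Lemma~\ref{lem:capsule}, emptying a proper capsule changes $F$ by the same amount on $E$ and on the operand that contains the capsule. For (L2), it thus suffices to bound two probabilities.

First, read $\T$ in prefix order as an initial segment of a sequence of independent symbols. Each symbol has probability at most $1/4$, and different subexpressions of size $L$ occupy disjoint blocks. So $\T$ fails to be generic with probability at most
\[
\Prob(|\T|>2^{L/2})+2^L4^{-L}=O(2^{-L/4}).
\]

Second, four given consecutive random steps form the frame of a capsule with probability
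\[
\rho_L=b^4\ell^3\,\Prob(\T\text{ is a key})\ge b^5\ell^4\,\Prob(|\T|=L-2)=\Omega(L^{-3/2}).
\]
By the many-to-one formula, $\T^\circ$ has a node of depth $M$ with probability at most
\[
(1-\rho_L)^{\lfloor(M-2)/4\rfloor}=\exp(-\Omega(M^{1/4})).
\]
This proves (L2), and Theorem~\ref{thm:general} applies.

It remains to show that $\sigma>0$. Consider the capsules in $E_n$ whose content is $a\cdot a$ or $\eps+\eps$. They all have size $L+10$, so they are disjoint, and their expected number is $2b\ell^2\rho_Ln+o(n)$. Given everything else, their contents are independent and uniform on these two choices.

Switching one content does not affect $f_M$ at nodes outside its capsule, and $f_M=f$ at the nodes inside it. Since $\widehat F(a\cdot a)=3$ and $\widehat F(\eps+\eps)=1$ for all four parameters, Lemma~\ref{lem:capsule} shows that choosing $a\cdot a$ instead of $\eps+\eps$ adds exactly $2$ to $F_M$. The conditional variance of $F_M(E_n)$ is therefore the number of these capsules. Hence $\sigma_M=\Omega(M^{-3/8})$. As $\sigma=\sigma_M+O(M^{-1})$, we obtain $\sigma>0$.
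\end{proof}

\section{Comparison of the two automata}

By Lemma~\ref{lem:density}(a), the constants $\mu$ are densities. When counting states, we may ignore the state $0$. For any equivalence on $\Pos(E)$, the number of classes is
\begin{equation}\label{eq:merge}
|\Pos(E)|-\sum_{v\text{ binary}}\big(\text{number of classes that meet both operands of }v\big),
\end{equation}
and $|\Pos|$ has density $k\ell$. From now on, implied constants are independent of $k$.

\subsection{The number of states of the follow automaton}

Consider the following properties of an expression $E$:
\begin{itemize}
\item[(A)] some position $x$ has $\Fol_E(x)=\{\#\}$,
\item[(B)] some position $x$ has $\#\in\Fol_E(x)\subseteq\first(E)\cup\{\#\}$,
\item[(C)] some position $x$ has $\Fol_E(x)=\Fol_E(0)$.
\end{itemize}
Property (A) implies (B), and so does (C) if $E$ is nullable. Call $E$ \emph{blank} if it contains no letter. This is equivalent to $\first(E)=\emptyset$. We also have
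\begin{equation}\label{eq:disjoint}
\Fol_E(x)\cap\first(E)=\emptyset\qquad\text{if $E$ is not nullable and $x\in\last(E)$.}
\end{equation}
This follows by induction. Letters and unions are immediate, so let $E=\alpha\cdot\beta$. If $x$ lies in $\alpha$, then $\beta$ is nullable and $\alpha$ is not, and we use the statement for $\alpha$. If $x$ lies in $\beta$, then either $\first(E)\subseteq\Pos(\alpha)$, or $\alpha$ is nullable and we use the statement for $\beta$.

In particular, (A) and (B) are equivalent for expressions that are not nullable. The definition of $\Fol$ now gives the following rules.
\begin{itemize}
\item A letter has (A) and (B), but not (C). The expression $\eps$ has none of them.
\item A star $\alpha^*$ never has (A). It has (B), and likewise (C), exactly if $\alpha$ has (B).
\item A union has (A) exactly if one operand does, and the same holds for (B). By \eqref{eq:disjoint}, it has (C) exactly if one operand is blank and the other is nullable with (C).
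\item A concatenation $\alpha\cdot\beta$ has (A) exactly if $\beta$ has (A), or $\beta$ is blank and $\alpha$ has (A). It has (C) exactly if $\alpha$ has (C), or $\alpha$ is blank and $\beta$ has (C). If it is nullable, it has (B) exactly if one operand does.
\end{itemize}

Conditioning on the root, we see that $\T$ is nullable with probability $\nu$ and blank with probability $z$. Indeed, these are the solutions in $[0,1]$ of $\nu=\ell+s+2b\nu$ and $z=\ell+sz+2bz^2$.

Let $A,B,C$ be the probabilities that $\T$ has the three properties. Let $Q$ be the probability that it has (A) and is not nullable, and $R$ the probability that it has (C) and is nullable. The rules translate into \eqref{eq:system}. The equations for $A$ and $Q$ have only one positive root. The right side of the equation for $B$ is concave, and at the argument $Q$ it exceeds $Q$ by $(s+2b\nu)Q>0$. Since $B\ge Q$, the probability $B$ is the larger root.

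\begin{proof}[Proof of Theorem~\ref{thm:const}(a)]
Call a node $v$ \emph{looped} if there is a star strictly above it such that, at every concatenation in between, the operand not containing $v$ is nullable. Under infinitely many random steps, this has probability $s\sum_j(2b+2b\nu)^j=\lambda$.

Let $\omega=E_v$. For positions $x$ of $\omega$, the set $\Fol_E(x)$ arises from $\Fol_\omega(x)$ by replacing $\#$ with a set $J$ that does not depend on $x$. The set $J$ has an element outside $\Pos(\omega)$. Its intersection with $\Pos(\omega)$ is $\first(\omega)$ if $v$ is looped, and empty otherwise. Hence positions of $\omega$ are identified in $E$ as they are in $\omega^*$ if $v$ is looped, and as in $\omega$ otherwise.

Now let $\omega$ have operands $\alpha,\beta$, and let $x\in\Pos(\alpha)$ and $y\in\Pos(\beta)$. The successor set of $y$ meets $\Pos(\beta)\cup\{\#\}$, both in $\omega$ and in $\omega^*$. So $x$ can only be identified with $y$ if $x\in\last(\alpha)$. Comparing the two sets, we find:
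\begin{itemize}
\item If $v$ is a union that is not looped, $x$ and $y$ are identified exactly if both are witnesses for (A) in their operands. If $v$ is a looped union, the same holds with (B).
\item If $v$ is a concatenation that is not looped, they are identified exactly if $x$ is a witness for (A) and $y$ is a witness for (C). By \eqref{eq:disjoint}, this remains true if $v$ is looped and $\omega$ is not nullable. If $v$ is looped and $\omega$ is nullable, they are identified exactly if both are witnesses for (B).
\end{itemize}
In each case, at most one class meets both operands.

The criteria for nodes that are not looped hold with density $b(A^2+AC)$, and they imply the criteria for looped nodes. By Lemma~\ref{lem:density}(c), the additional identifications at looped nodes have density
\[
b\lambda(B^2-A^2)+b\lambda\big((B-Q)^2-(A-Q)R\big).
\]
Inserting this in \eqref{eq:merge} completes the proof.
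\end{proof}

\subsection{The number of states of the partial derivative automaton}

We have $\pi(\eps)=\emptyset$, $\pi(a)=\{\eps\}$ for a letter $a$, and
\[
\pi(\alpha+\beta)=\pi(\alpha)\cup\pi(\beta),\quad
\pi(\alpha\cdot\beta)=(\pi(\alpha)\odot\beta)\cup\pi(\beta),\quad
\pi(\alpha^*)=\pi(\alpha)\odot\alpha^*.
\]
This recursion is also the basis of the bounds in \cite{bmmr11}. To count all coincidences, we observe that
\begin{equation}\label{eq:self}
c_\beta(y)=\gamma\cdot\beta\quad\Longleftrightarrow\quad\beta=\delta^*\ \text{ and }\ c_\delta(y)=\gamma\ne\eps .
\end{equation}
Indeed, $\gamma\cdot\beta$ is too large to be a single factor. So the last factor is $\beta$ itself, which forces $\beta$ to be a star. It follows that $c_\beta(y)=\beta$ holds for a position $y$ in exactly three cases:
\begin{equation}\label{eq:cases}
\begin{aligned}
&\beta=\delta^*\text{ and }c_\delta(y)=\eps;\\
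&\beta=\beta_1\cdot\beta_2,\ \beta_2\ne\eps,\ y\in\Pos(\beta_1)\text{ and }c_{\beta_1}(y)=\beta_1;\\
&\beta=\gamma\cdot\delta^*,\ y\in\Pos(\delta)\text{ and }c_\delta(y)=\gamma\ne\eps .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:const}(b)]
Put $p(\gamma)=\Prob(\gamma\in\pi(\T))$, $e=p(\eps)$ and
\[
D=1-3b-b\ell=b(1+4s).
\]
Conditioning on the root gives $e=k\ell+b(2e-e^2)+b(1+\ell)e$. This is $be^2+De=k\ell$, the equation in the theorem. For $\gamma\ne\eps$, we obtain in the same way
\begin{equation}\label{eq:p}
bp(\gamma)^2+Dp(\gamma)=
\begin{cases}
s\,w(\delta)&\text{if }\gamma=\gamma'\odot\delta^*\text{ with }\gamma'\in\pi(\delta),\\[2pt]
be\,w(\gamma)\mathbf 1_{\gamma\notin\pi(\gamma)}+b\,p(\gamma')w(\beta)&\text{otherwise.}
\end{cases}
\end{equation}
The very last term is only present if $\gamma=\gamma'\cdot\beta$ with $\gamma',\beta\ne\eps$.

To see this, note that unions contribute $b(2p-p^2)$ to $p=p(\gamma)$. Concatenations $\alpha\cdot\beta$ contribute $bp$ when $\gamma\in\pi(\beta)$, and $b\ell p$ when $\beta=\eps$. The remaining concatenations have $\gamma\notin\pi(\beta)$, and either $\beta=\gamma$ and $\eps\in\pi(\alpha)$, or $\gamma=\gamma'\cdot\beta$ and $\eps\ne\gamma'\in\pi(\alpha)$. In the first case of \eqref{eq:p} there are none of these, and only in that case does a star contribute.

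By \eqref{eq:cases}, the probability $\iota=\Prob(\T\in\pi(\T))$ satisfies $\iota=se+b(1-\ell)\iota+bs\tau$. So it has the value stated in the theorem.

Since $\gamma\mapsto\gamma\odot\delta$ is injective, equality of two continuations is decided at the lowest common ancestor. The number of classes that meet both operands of $\alpha+\beta$ is thus $|\pi(\alpha)\cap\pi(\beta)|$. By \eqref{eq:self}, the corresponding number for $\alpha\cdot\beta$ is
\[
\mathbf 1_{\eps\in\pi(\alpha)}\mathbf 1_{\beta\in\pi(\beta)}+|(\pi(\alpha)\cap\pi(\delta))\setminus\{\eps\}|,
\]
where the second term is only present if $\beta=\delta^*$. By Lemma~\ref{lem:density}(b), these contributions have densities $b(e^2+V)$ and $b(e\iota+sV)$. They cannot exceed $k\ell$, so $V<\infty$, and clearly $\tau\le1$. Now use \eqref{eq:merge}.
\end{proof}

\subsection{The difference between the numbers of states}

Theorem~\ref{thm:const} gives
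\begin{equation}\label{eq:diff}
\begin{split}
\frac{\mu(X_\pd)-\mu(X_\fo)}b={}&(A^2-e^2)+\lambda\big((B-Q)^2-(A-Q)R\big)\\
&+\lambda(B^2-A^2)+(AC-e\iota)-(1+s)V.
\end{split}
\end{equation}
The main task is to bound $V$.

\begin{lemma}\label{lem:V}
For every $k\ge1$, we have $V\le(4+3.7s)s^2e^2$ and $\tau\le3.2s^2e$. As $k\to\infty$, we have $V=2s^2+O(s^3)$.
\end{lemma}

\begin{proof}
Put $W=\sum_\gamma w(\gamma)^2$ and $U=\sum_\gamma w(\gamma)^2|\Pos(\gamma)|$. Both are finite, since $w(\gamma)=\ell s^{|\gamma|-1}$ and $\sum_\gamma w(\gamma)=1$. Decomposing at the root gives
\[
W=2s^2+s^2W+2b^2W^2,\qquad U=k\ell^2+(s^2+4b^2W)U.
\]
As $W\le\ell\le1/5$, we obtain $W\le2s^2/0.935\le2.14s^2$, and then $U\le1.07k\ell^2$.

Drop the term $bp(\gamma)^2$ in \eqref{eq:p}, square, and sum over $\gamma\ne\eps$. The triangle inequality in the second case yields
\[
D^2V\le b^2W(e+\sqrt V)^2+s^2U.
\]
Write $\sqrt V=se\xi$. Using $k\ell=De(1+e/(1+4s))$, we get
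\begin{equation}\label{eq:xi}
\xi^2\le\frac W{s^2}\Big(\frac{1+s\xi}{1+4s}\Big)^2+\eta,\qquad
\eta=\frac{1.07}k\Big(1+\frac e{1+4s}\Big)^2 .
\end{equation}
Since $e\le1$, we have $\eta\le4.28/k$. For $k=1$, where $s=1/5$, we have $\eta\le2.6$. Thus $\eta\le2.6$ for every $k$.

If $\xi>4$, then $(1+s\xi)/(1+4s)\le\xi/4$, and \eqref{eq:xi} gives $\xi^2\le0.14\xi^2+2.6$, a contradiction. Hence $\xi\le4$, and $\xi^2\le2.14+\eta$. This is at most $4.74$ for $k=1$, at most $4.28$ for $k=2$ (where $s>1/6$), and less than $4$ for $k\ge3$. In all cases, $\xi^2\le4+3.7s$ and $\xi\le2.18$. By the Cauchy--Schwarz inequality, $\tau\le\sqrt{WV}\le3.2s^2e$.

As $k\to\infty$, we have $W=2s^2+O(s^4)$ and $e=1-O(s)$, so \eqref{eq:xi} gives $V\le2s^2+O(s^4)$. For each letter $a$, \eqref{eq:p} gives $p(a)=\ell(1-O(s))$. Therefore $V\ge k\ell^2(1-O(s))=2s^2-O(s^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare} for states]
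A position with continuation $\eps$ is a witness for (A), so $A\ge e$. Also, $B-Q\ge\max(A-Q,R)$. The first two terms in \eqref{eq:diff} are thus nonnegative.

Stars with (B) do not have (A), so $B-A\ge sB$. Together with $\lambda\ge2s(1+s)$, this gives
\[
\lambda(B^2-A^2)\ge2s(1+s)e^2\big((1-s)^{-2}-1\big)\ge(1+s)(4+6s)s^2e^2 .
\]
Next, $C\ge se/(1-b)$ and $\iota\le s(e+b\tau)/(1-b)$. By Lemma~\ref{lem:V},
\[
AC-e\iota\ge-se\tau/3\ge-1.1s^3e^2.
\]
Altogether, the right side of \eqref{eq:diff} is at least
\[
s^2e^2\big((1+s)(4+6s)-1.1s-(1+s)(4+3.7s)\big)\ge1.2s^3e^2>0 .
\]

Now let $k\to\infty$. Then $\nu=O(s)$, $z=\ell+O(s^3)$ and $\lambda=2s+O(s^2)$. The equation for $A$ is that for $e$, with $z$ in place of $\ell$ in the linear term, so $A=e+O(s^3)$. Since $B-Q\le\nu$, the first two terms in \eqref{eq:diff} are $O(s^3)$.

A concatenation can only have (B) without (A) if both operands are nullable. Hence
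\[
B-A=sB+b(B-A)(2-A-B)+O(\nu^2),
\]
so $B-A=s+O(s^2)$ and $\lambda(B^2-A^2)=4s^2+O(s^3)$. Finally,
\[
C=\frac{sB}{1-b}+O(s^3),\qquad \iota=\frac{se}{1-b}+O(s^3),
\]
which gives $AC-e\iota=\frac43s^2+O(s^3)$. We conclude that
\[
\mu(X_\pd)-\mu(X_\fo)=\tfrac14\big(4+\tfrac43-2\big)s^2+O(s^3)=\frac5{48k}+O(k^{-3/2}).\qedhere
\]
\end{proof}

\subsection{The number of transitions}

Call a position $x$ \emph{exceptional} if there is a position $x'$ with $c_E(x)=c_E(x')$ and $\Fol_E(x)\ne\Fol_E(x')$, and if in addition $|\Fol_E(x)|\ge2$ or the two carry the same letter.

Consider the lowest common ancestor of $x$ and $x'$. If it is a union and their common continuation there is $\eps$, they have the same successors. If that continuation is a letter, each has exactly one successor. At a concatenation, we use \eqref{eq:self} and \eqref{eq:cases}. When the recursion \eqref{eq:cases} ends in its first case, the two positions again have the same successors. Thus every exceptional position belongs to a pair $(x,x')$ of one of the following kinds, with $x$ in the left operand:
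\begin{itemize}
\item[(1)] the ancestor is $\alpha+\beta$, with $c_\alpha(x)=c_\beta(x')=\gamma\ne\eps$, and $\gamma$ is not a letter or $x,x'$ carry the same letter;
\item[(2)] the ancestor is $\alpha\cdot\delta^*$, with $c_\alpha(x)=c_\delta(x')\ne\eps$;
\item[(3)] the ancestor is $\alpha\cdot\beta$, with $c_\alpha(x)=\eps$ and $c_\delta(x')=\gamma\ne\eps$, where $\gamma\cdot\delta^*$ is reached from $\beta$ by passing zero or more times to the left operand of a concatenation.
\end{itemize}
Call all members of such pairs \emph{bad}. Let $H(E)$ be the number of pairs of positions $(x,y)$ such that $y\in\Fol_E(x)$ and $x$ or $y$ is bad.

\begin{lemma}\label{lem:bad}
The fourth moments of $|\first(\T)|$ and $|\last(\T)|$ are $O(1)$, and $d(H)=O(s^{9/4})$.
\end{lemma}

\begin{proof}
The path to a position in $\first(\T)$ never enters the right operand of a concatenation whose left operand is a letter. A random step is of this type with probability $bk\ell\ge1/25$. So $\first(\T)$ reaches depth $j$ with probability at most $(24/25)^j$. By \eqref{eq:moments} and the Cauchy--Schwarz inequality,
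\[
\E|\first(\T)|^4\le\sum_j(\E N_{j+1}^8)^{1/2}(24/25)^{j/2}=O(1).
\]
The same holds for $\last(\T)$ by symmetry.

Now place infinitely many random steps above a position $x$. Stop at the first step in which the path is the left operand of a concatenation and the sibling is a letter. Every successor of $x$, other than $x$ itself, lies in the set $\first$ of one of the siblings met so far. The stopping time is geometric with parameter at least $1/25$, and whether a step is reached is independent of that step. By Minkowski's inequality, the number of successors has fourth moment $O(1)$. The same holds for the number of predecessors.

We next show that bad positions have density $O(s^3)$. Let $m(\gamma)$ be the expected number of positions of $\T$ with continuation $\gamma$. A random step adds no factor with probability $3b+b\ell=1-D$. Hence $m(\eps)=k\ell/D\le2$, and for $\gamma\ne\eps$,
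\[
Dm(\gamma)=b\,m(\eps)w(\gamma)+b\,m(\gamma')w(\beta)+s\,w(\delta)\,|\{x\in\Pos(\delta):c_\delta(x)=\gamma''\}| .
\]
The second term is present if $\gamma=\gamma'\cdot\beta$ with $\gamma',\beta\ne\eps$, and the third if $\gamma=\gamma''\odot\delta^*$.

Take Euclidean norms over $\gamma\ne\eps$, at first over expressions of bounded size. The three terms have norms at most $2b\sqrt W$, $b\sqrt W\|m\|$ and
\[
s\Big(\sum_\delta w(\delta)^2|\delta|^2\Big)^{1/2}\le s\Big(\sum_nn^2\ell s^{n-1}\Big)^{1/2}=O(s^2).
\]
As $D\ge b$ and $\sqrt W<0.3$, we obtain $\|m\|=O(s)$. Moreover, $\sum_{|\gamma|\ge2}w(\gamma)^2=s^2W+2b^2W^2=O(s^4)$, so the same estimates give $\sum_{|\gamma|\ge2}m(\gamma)^2=O(s^4)$.

If $\gamma$ is a letter in (1), then the letters of $x$ and $x'$ play no part in the continuations, so they agree with probability $1/k=O(s^2)$. By Lemma~\ref{lem:density}(b), pairs of the three kinds have densities at most
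\[
b\sum_{|\gamma|\ge2}m(\gamma)^2+\frac bk\|m\|^2,\qquad bs\|m\|^2,\qquad \frac{2b^2s}{1-b}\sqrt W\,\|m\| .
\]
All three are $O(s^3)$.

Being bad and being a successor are both preserved in larger expressions. We can therefore apply Lemma~\ref{lem:density}(c), and H\"older's inequality gives $d(H)=O((s^3)^{3/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare} for transitions]
We ignore the state $0$. This changes the numbers of transitions by at most $|\first(E)|$, which has density $0$. Identify two positions only if both quotients identify them, and let $X$ and $Y$ be the resulting numbers of classes and transitions.

Suppose that a class of the follow automaton splits into $j$ of these finer classes. Each of them has at least as many outgoing transitions as the original class. Each also has at least one, unless the successor set is $\{\#\}$. Hence
\[
Y-Y_\fo\ge X-X_\fo-|\last(E)| .
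\]

In each class of the partial derivative automaton, keep one of the finer classes. Each of the $X-X_\pd$ others has at most one outgoing transition or consists of exceptional positions. Two transitions that leave a kept class can only become equal in the partial derivative automaton if they lead to exceptional positions. Hence
\[
Y-Y_\pd\le X-X_\pd+H .
\]

Subtracting and taking densities, we obtain from Lemma~\ref{lem:bad} that
\[
\mu(Y_\pd)-\mu(Y_\fo)\ge\mu(X_\pd)-\mu(X_\fo)-d(H)\ge\frac5{48k}-O(k^{-9/8}),
\]
which is positive for large $k$.
\end{proof}

For small $k$, the constants $\mu(Y_\fo)$ and $\mu(Y_\pd)$ exist by Theorem~\ref{thm:clt}, but we have not determined the sign of their difference.

\end{document}
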